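\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title{On the $p$-part of Suslin homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Geisser's theorem that Suslin homology with
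$p$-torsion coefficients in characteristic $p$ is finite, vanishes above the
dimension, and is birationally invariant. The Frobenius morphism and the
divisibility of Jacobians take the place of the Geisser--Levine theorem and of
de Rham--Witt cohomology.
\end{abstract}

\section{Introduction}
Let $X$ be a scheme over a perfect field $k$ of characteristic $p>0$. Its Suslin
homology $H_i^S(X,A)$ is the homology of the complex $\Cor(\Delta^*,X)\otimes A$
of finite correspondences from the algebraic simplices to $X$. It is the weight
zero part of motivic homology $H_i(X,A(n))$. If $k$ is algebraically closed and
$m$ is prime to $p$, then $H_i^S(X,\Z/m)$ is dual to $H^i_\et(X,\Z/m)$ by a
theorem of Suslin and Voevodsky \cite{SV}. For $m=p$ this already fails for the
affine line. Our subject is the main theorem of Geisser \cite{G} about this case.

\begin{theorem}\label{main}
Let $X$ be a scheme of dimension $d$ over $k$, and let $r\geq1$.

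a) If $n<0$, then $H_i(X,\Z/p^r(n))=0$ for every $i$.

b) Suppose that $k$ is algebraically closed and admits resolution of
singularities. Then $H_i^S(X,\Z/p^r)$ is finite and $H_i^S(X,\Q_p/\Z_p)$ is of
cofinite type. Both groups are zero for $i<0$ and for $i>d$.

c) If $U\subseteq X$ is a dense open subset containing all non-smooth points of
$X$, then $H_i^S(U,\Z/p^r)\to H_i^S(X,\Z/p^r)$ is an isomorphism for every $i$.
\end{theorem}

Parts a) and b) are \cite[Thm.~3.2]{G}, and c) contains \cite[Prop.~3.3]{G}.
There, resolution of singularities is assumed in all three parts. The later
sections of \cite{G}, on Galois descent and on conjectures over finite fields,
are not treated here.

The proof in \cite{G} passes to motivic cohomology with compact support by the
duality theorem of Friedlander--Voevodsky \cite{FV}. It then applies the theorem
of Geisser--Levine \cite{GL}, which rests on the Bloch--Gabber--Kato theorem, to
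arrive at logarithmic de Rham--Witt sheaves. Their cohomology is controlled by
results of Kato--Kuzumaki \cite{KK} and Milne \cite{Mi}. We know of no earlier
proof which avoids \cite{GL}. The proof below uses none of these theorems, and no
higher Chow groups, $K$-theory or differential forms. The facts about Suslin
homology that we quote hold integrally and in every characteristic. The prime
$p$ enters only through the Frobenius morphism and the Artin--Schreier sequence.

We begin with a) and c). The Frobenius of $\Delta^*$ is joined to the identity by
a straight line, and therefore Frobenius acts invertibly on Suslin homology. On
the other hand it acts as multiplication by $p$ on the reduced part of $\G_m$.
This gives a), and c) follows from the Gysin sequence. The model is the argument
of Hiller \cite{Hi} and Kratzer \cite{Kr} that the higher $K$-groups of a perfect
ring are uniquely $p$-divisible. For related computations with the Suslin complex
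over finite fields see \cite[\S3]{GS}.

For b) we show that Suslin homology of a proper scheme $X$ is dual to etale
cohomology with $\Z/p^r$-coefficients. This duality is known, as a consequence of
\cite{G2} and hence of \cite{GL}; see \cite[\S6.3]{G}. Our proof adapts the
strategy of \cite{SV}, where the obstacle is that etale cohomology is not
homotopy invariant. H\"ubner and Schmidt \cite{HS} deal with this obstacle by
changing the topology (see also \cite{Me}); we change the complex instead.
Neither theory distinguishes a smooth proper variety $B$ from a blow-up of
$B\times\PP^1$ in smooth centers. We use these blow-ups as cylinders, and attach
them to $X$ until the resulting complex $K$ is rigid. Then both theories are
computed by $K(k)$. The attaching process is a form of Quillen's small object
argument, in the spirit of the birational motives of Kahn--Sujatha \cite{KS}. The
rigidity argument is Suslin's \cite{Su}. It is known to apply to $p$-torsion for
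extensions of algebraically closed fields, see \cite{J}, and we include it.

Notation: All schemes are separated and of finite type over the perfect field $k$
of characteristic $p$, unless another base is indicated. We put $\Lambda=\Z/p^r$,
and write $i_0,i_1:T\to T\times\A^1$ for the sections at $0$ and $1$.

\section{Presheaves with transfers}
Presheaves are defined on smooth schemes, and complexes are concentrated in
homological degrees $\geq0$. For any scheme $X$ let $\Lambda[X]$ be the presheaf
with transfers $\Cor(-,X)\otimes\Lambda$. A finite correspondence between smooth
schemes $Y$ and $Y'$ induces a map $\Lambda[X\times Y]\to\Lambda[X\times Y']$,
compatibly with sums and composition \cite[App.~1A]{MVW}. For a presheaf $N$ and
a field $E\supseteq k$, we let $N(E)$ be the filtered colimit of the groups
$N(\Spec R)$ over the smooth subalgebras $R\subseteq E$. For example,
$\Lambda[X](E)$ is the module of zero-cycles on $X_E$.

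If $N$ is a presheaf with transfers, or a complex of such, let $S(N)$ be the
(total) complex $N(\Delta^*)$. The functor $S$ is exact and commutes with direct
sums, and $H_i^S(X,\Lambda)=H_iS(\Lambda[X])$. Motivic homology of weight $-m<0$
is given, as in \cite[\S2]{G}, by
\begin{equation}\label{neg}
H_i(X,\Lambda(-m))=\coker\big(H^S_{i+2m-1}(X\times\{1\},\Lambda)\to
H^S_{i+2m-1}(X\times(\A^m-\{0\}),\Lambda)\big).
\end{equation}

A \emph{tower} over a smooth connected scheme $T$ is a finite composition
$T'\to T$ of blow-ups in smooth, nowhere dense centers. Resolution of
singularities is meant in the sense of \cite[Def.~3.4]{FV}: every integral scheme
receives a proper birational map from a smooth scheme, and every proper
birational map to a smooth connected scheme is dominated by a tower. We use the
following standard properties, of which only the last two need resolution of
singularities.

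\begin{enumerate}
\item (Homotopy invariance) The maps
$i_0^*,i_1^*:N(\Delta^*\times\A^1)\to N(\Delta^*)$ are chain homotopic, and
$H_i^S(X\times\A^1,\Lambda)\cong H_i^S(X,\Lambda)$. If $i_0^*=i_1^*$ on
$N(T\times\A^1)$ for all $T$, then $N$ is homotopy invariant, so that
$N(k)\to S(N)$ is a quasi-isomorphism \cite[Lecture~2]{MVW}.
\item (Mayer--Vietoris) A cover of any scheme by two open subsets gives a long
exact sequence in Suslin homology \cite[\S4.1]{V}.
\item (Gysin) If $Z$ is a smooth closed subscheme of pure codimension $c\geq1$ in
a smooth scheme $X$, then there is an exact sequence \cite[Thm.~15.15]{MVW}
\begin{equation}\label{gysin}
\cdots\to H_i^S(X-Z,\Lambda)\to H_i^S(X,\Lambda)\to
H_{i-2c}(Z,\Lambda(-c))\to\cdots.
\end{equation}
\item (cdh-descent) If every section of $N$ over a smooth connected scheme
vanishes on some tower, then $S(N)$ is acyclic. This is \cite[Thm.~5.5(2)]{FV},
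because towers are cdh-coverings.
\item (Blow-ups) If $X'\to X$ is proper and an isomorphism over the complement of
a closed subscheme $Z$ with preimage $Z'$, then there is an exact sequence
\cite[Thm.~13.26]{MVW}
\begin{equation}\label{blowup}
\cdots\to H_i^S(X',\Lambda)\oplus H_i^S(Z,\Lambda)\to H_i^S(X,\Lambda)\to
H_{i-1}^S(Z',\Lambda)\to\cdots.
\end{equation}
\end{enumerate}

We also recall that correspondences split after a finite extension.

\begin{lemma}\label{split}
Let $T$ be smooth and connected, and $\alpha\in\Cor(T,X)$. There is a finite
extension $E/k(T)$ such that $\alpha\circ g$ is a linear combination of morphisms
for every dominant map $g:T'\to T$ from a smooth connected scheme with function
field $E$.
\end{lemma}

\begin{proof}
Choose $E$ such that the generic fiber of $\alpha$ becomes a combination of
rational points over $E$. Each component of $\alpha\circ g$ is then finite and
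birational over the normal scheme $T'$, so it is a graph.
\end{proof}

\section{The Frobenius morphism}
In this section we prove parts a) and c) of Theorem \ref{main}, without
resolution of singularities. Let $X^{(p)}$ be the base change of $X$ along the
$p$-th power automorphism of $k$, and let $F_X:X\to X^{(p)}$ be the relative
Frobenius.

\begin{lemma}\label{frob}
The map $F_X$ induces an isomorphism
$H_i^S(X,\Lambda)\cong H_i^S(X^{(p)},\Lambda)$.
\end{lemma}

\begin{proof}
Since $k$ is perfect, base change $\alpha\mapsto\alpha^{(p)}$ is a bijection
$\Cor(T,X)\to\Cor(T^{(p)},X^{(p)})$. We have
$$F_X\circ\alpha=\alpha^{(p)}\circ F_T .$$
This is clear if $\alpha$ is a linear combination of morphisms. In general, take
$T$ connected and $g$ as in Lemma \ref{split}. Then
$F_X\alpha g=(\alpha g)^{(p)}F_{T'}=\alpha^{(p)}F_Tg$. Composition with $g$ is
injective on correspondences with integral coefficients, because on generic
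fibers it is the base change of zero-cycles. This proves the formula.

Now let $T=\Delta^*$, which is defined over $\F_p$. By the formula, the map
induced by $F_X$ on Suslin complexes is an isomorphism followed by the pull-back
along $F_\Delta:(t_j)\mapsto(t_j^p)$. The maps
$$\Delta^n\times\A^1\to\Delta^n,\qquad
((t_j),s)\mapsto\big((1-s)t_j+st_j^p\big)$$
commute with the face maps, and restrict to $\id$ at $s=0$ and to $F_\Delta$ at
$s=1$. Hence this pull-back is chain homotopic to the identity.
\end{proof}

\begin{proposition}\label{weights}
For every scheme $X$ and every $m\geq1$, the projection
$X\times(\A^m-\{0\})\to X$ induces an isomorphism on $H_*^S(-,\Lambda)$.
Equivalently, $H_*(X,\Lambda(-m))=0$.
\end{proposition}

\begin{proof}
Let $m=1$, and let $R(X)$ be the cokernel of
$H_i^S(X\times\{1\},\Lambda)\to H_i^S(X\times\G_m,\Lambda)$. Write $[p]$ for the
$p$-th power map of $\G_m$. By Lemma \ref{frob}, the map
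$$F_{X\times\G_m}=(F_X\times\id)\circ(\id\times[p])$$
induces an isomorphism $R(X)\to R(X^{(p)})$. So $\id\times[p]$ is injective on
$R(X)$.

Consider the polynomial
$$(1-s)(u-t)^p+s(u-t^p)(u-1)^{p-1}.$$
It is monic in $u$ with constant term $(-t)^p$. Its divisor is therefore a finite
correspondence from $\G_m\times\A^1$, with coordinates $(t,s)$, to $\G_m$, with
coordinate $u$. It restricts to $p\cdot\id$ at $s=0$ and to $[p]+(p-1)e$ at
$s=1$, where $e$ is the constant map with value $1$. Thus $\id\times[p]$ acts on
$R(X)$ as multiplication by $p$. This map is both injective and nilpotent, so
$R(X)=0$.

For $m>1$, cover $\A^m-\{0\}$ by $(\A^{m-1}-\{0\})\times\A^1$ and
$\A^{m-1}\times\G_m$, with intersection $(\A^{m-1}-\{0\})\times\G_m$. By
induction, the product of $X$ with each of these three schemes has the homology
of $X$, via the projection. Now apply the Mayer--Vietoris sequence.
\end{proof}

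\begin{proposition}\label{birational}
If $U\subseteq X$ is open and dense, and $X$ is smooth at the points of $X-U$,
then $H_i^S(U,\Lambda)\cong H_i^S(X,\Lambda)$.
\end{proposition}

\begin{proof}
Suppose first that $X$ is smooth, and use noetherian induction on the reduced
scheme $Z=X-U$. If $Z$ is not empty, choose a closed subset $Z_1\subsetneq Z$
with $Z-Z_1$ smooth and connected. By \eqref{gysin} and Proposition
\ref{weights}, the inclusion $U\to X-Z_1$ is an isomorphism on homology, and so
is $X-Z_1\to X$ by induction. In general, let $V$ be the smooth locus of $X$.
Then $X=U\cup V$, and $U\cap V\to V$ is an isomorphism on homology. The
Mayer--Vietoris sequence finishes the proof.
\end{proof}

\section{Algebraically closed base fields}
For the rest of the paper, $k$ is algebraically closed and admits resolution of
singularities.

\subsection{Etale cohomology}
We start with a classical estimate.

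\begin{lemma}\label{AS}
Let $X$ be proper over an algebraically closed field of characteristic $p$, and
$h^i=\dim H^i(X,\OO_X)$. Then $H^i_\et(X,\Lambda)$ has at most $p^{rh^i}$
elements.
\end{lemma}

\begin{proof}
By induction on $r$ we can take $r=1$. If $\phi$ is a $p$-linear endomorphism of
a vector space of finite dimension $h$ over an algebraically closed field, then
$\phi-1$ is surjective with kernel of order at most $p^h$ (see \cite[\S14]{Mu}).
Apply this to the cohomology of the Artin--Schreier sequence
$0\to\Z/p\to\OO_X\to\OO_X\to0$.
\end{proof}

As in \cite{SV}, we extend etale cohomology to complexes by means of the
$h$-topology, in which open covers and proper surjections are coverings. Every
scheme has an $h$-covering by smooth schemes, so smooth schemes and all schemes
have the same $h$-sheaves \cite[III.4.1]{SGA}. Let $N\mapsto N_h$ be the exact
sheafification functor. For a complex $K$ of presheaves of $\Lambda$-modules put
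$$H^i_h(K)=\Ext^i(K_h,\Lambda),$$
computed in $h$-sheaves of $\Lambda$-modules.

Let $T$ be smooth and connected. Every finite extension $E$ of $k(T)$ is the
function field of a smooth scheme which is proper and surjective over $T$:
resolve the normalization of $T$ in $E$. By Lemma \ref{split}, the map from the
free presheaf of $\Lambda$-modules on $\Hom(-,X)$ to $\Lambda[X]$ is therefore
locally surjective, and it is injective on connected schemes. Hence
$H^i_h(\Lambda[X])$ is the $h$-cohomology of $X$. With constant torsion
coefficients of any order, $h$-cohomology agrees with etale cohomology, as a
consequence of proper base change \cite[\S3.4]{V2}, \cite{St}. Thus
\begin{equation}\label{het}
H^i_h(\Lambda[X])\cong H^i_\et(X,\Lambda).
\end{equation}

Call a complex $K$ of presheaves of $\Lambda$-modules with transfers
\emph{negligible} if $S(K)$ is acyclic and $H^*_h(K)=0$. This property is
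preserved by shifts, extensions and direct sums. It is also preserved by unions
of chains $K^0\subseteq K^1\subseteq\cdots$, in view of the exact sequence
$0\to\bigoplus K^n\to\bigoplus K^n\to\bigcup K^n\to0$.

\begin{lemma}\label{cylinder}
Let $B$ be smooth, proper and connected, let $B'$ be a tower over $B\times\PP^1$,
and let $\pi:B'\to B$ be the projection. Then the cone of
$\pi:\Lambda[B']\to\Lambda[B]$ is negligible.
\end{lemma}

\begin{proof}
The $B$-schemes $B'$ and $B\times\A^1$ have a dense open subset in common. So
$\pi$ is an isomorphism on $H_*^S(-,\Lambda)$ by Proposition \ref{birational} and
homotopy invariance. Moreover, $\pi$ is a composition of proper maps whose
geometric fibers are projective spaces. These have no higher cohomology with
coefficients in $\Lambda$ by Lemma \ref{AS}. By proper base change, $\pi$ is an
isomorphism on $H^*_\et(-,\Lambda)$.
\end{proof}

\subsection{A substitute for the Suslin complex}
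Call a complex of presheaves with transfers \emph{proper} if each of its terms is
a direct sum of presheaves $\Lambda[Y]$ with $Y$ proper.

\begin{lemma}\label{extend}
Let $N$ be a homology presheaf of a proper complex $K$, and let $T$ be smooth and
connected.

a) Every element of $N(k(T))$ extends to some tower over $T$.

b) Every element of $N(T)$ which is zero in $N(k(T))$ vanishes on some tower over
$T$.
\end{lemma}

\begin{proof}
Let $Y$ be proper and $T'$ a tower over $T$. Then $\Lambda[Y](T')$ is the
submodule of $\Lambda[Y](k(T))$ spanned by those closed points of $Y_{k(T)}$
whose closure in $T'\times Y$ is finite over $T'$. Each closed point has this
property for some $T'$. Indeed, by the flattening theorem \cite[I.5.2.2]{RG}
there is a proper birational map $T_1\to T$ such that the closure in
$T_1\times Y$ is flat over $T_1$. Being proper and generically finite, it is then
finite, and any tower dominating $T_1$ will do.

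Any two towers are dominated by a third, so $K(k(T))$ is the filtered union of
its subcomplexes $K(T')$. Taking homology gives both statements.
\end{proof}

\begin{proposition}\label{attach}
For every proper scheme $X$ there is a proper complex $K\supseteq\Lambda[X]$ such
that $K/\Lambda[X]$ is negligible, and such that
$$H_i(K)(E)\to H_i(K)(E(t))$$
is surjective for all $i$ and all finitely generated fields $E/k$.
\end{proposition}

\begin{proof}
Let $K^0=\Lambda[X]$, placed in degree $0$. Given $K^n$, consider all pairs
consisting of a map $\pi:B'\to B$ as in Lemma \ref{cylinder} (one from each
isomorphism class) and a cycle $z\in K^n_i(B')$ of any degree $i\geq0$. View $z$
as a map $\Lambda[B']\to K^n_i$. To form $K^{n+1}$, add for each pair a summand
$\Lambda[B]$ in degree $i$ with zero differential, and a summand $\Lambda[B']$ in
degree $i+1$ with differential
$$(z,-\pi):\Lambda[B']\to K^n_i\oplus\Lambda[B].$$
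In $K^{n+1}(B')$, the cycle $z$ is homologous to the pull-back of the cycle
$\id_B\in K^{n+1}_i(B)$. The quotient $K^{n+1}/K^n$ is a direct sum of shifts of
the cones of Lemma \ref{cylinder}. Hence $K=\bigcup K^n$ is proper and $K/K^0$ is
negligible.

Given $E$, choose a smooth proper model $B$. By Lemma \ref{extend}a), an element
of $H_i(K)(E(t))$ is represented by a cycle on a tower $B'$ over $B\times\PP^1$.
This cycle lies in some $K^n$, so its class comes from $H_i(K)(B)$.
\end{proof}

\begin{proposition}\label{rigid}
Let $N$ be a homology presheaf of the complex $K$ of Proposition \ref{attach}.

a) The map $N(k)\to S(N)$ is a quasi-isomorphism.

b) The map from the constant sheaf $N(k)$ to $N_h$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $N'\subseteq N$ be the image of $i_0^*-i_1^*:N(-\times\A^1)\to N$. It is a
presheaf with transfers. We first show that
\begin{equation}\label{generic}
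N'(E)=0\quad\text{for every field }E\supseteq k.
\end{equation}
It suffices to see that $i_0^*a=i_1^*a$ in $N(k(T))$, for $T$ smooth and
connected and $a\in N(T\times\A^1)$. By Proposition \ref{attach} we can shrink
$T$ and subtract from $a$ the pull-back of an element of $N(T)$, so that $a$
becomes zero at the generic point. By Lemma \ref{extend}b), $a$ then vanishes on
a tower over $T\times\A^1$. The generic points of the divisors $T\times\{0\}$ and
$T\times\{1\}$ lift to this tower by the valuative criterion. So $i_0^*a$ and
$i_1^*a$ are both zero in $N(k(T))$.

a) By \eqref{generic} and Lemma \ref{extend}b), every section of $N'$ vanishes on
a tower. Hence $S(N')$ is acyclic by cdh-descent. Since $N/N'$ is homotopy
invariant and $N'(k)=0$, the statement follows.

b) The map $N(k)\to N(T)$ is injective for smooth connected $T$, because $T$ has
a rational point $x$. So we have to show that every $a\in N(T)$ with $x^*a=0$
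vanishes on an $h$-covering of $T$. We can assume $\dim T>0$.

Let $\Omega$ be an algebraic closure of $k(T)$, and $\eta\in T(\Omega)$ the
generic point. A zero-cycle on $T_\Omega$, or a finite correspondence from
$\A^1_\Omega$ to $T_\Omega$, is defined over a smooth subalgebra of $\Omega$.
Thus $c\mapsto c^*a$ maps zero-cycles on $T_\Omega$ to $N(\Omega)$, and maps
boundaries to $N'(\Omega)=0$. We obtain a homomorphism
$$H_0^S(T_\Omega,\Z)/p^r\to N(\Omega),$$
where Suslin homology is taken over $\Omega$.

The points $\eta$ and $x$ lie on an irreducible curve in $T_\Omega$
\cite[\S6]{Mu}, hence in the image of a smooth connected affine curve $C$ over
$\Omega$. Let $\bar C$ be its smooth compactification and $D=\bar C-C$, with the
reduced structure. Then $H_0^S(C,\Z)=\Pic(\bar C,D)$ by \cite[Thm.~3.1]{SV}. The
degree zero part of this group is an extension of $\Pic^0(\bar C)$ by a quotient
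of $\prod_D\Omega^\times$, so it is divisible. Therefore $\eta-x$ is divisible by
$p^r$ in $H_0^S(T_\Omega,\Z)$, and $\eta^*a=x^*a=0$ in $N(\Omega)$.

It follows that $a$ is zero in $N(E)$ for a finite extension $E$ of $k(T)$.
Choose $T'$ smooth with function field $E$, proper and surjective over $T$. By
Lemma \ref{extend}b), $a$ vanishes on a tower over $T'$, and this tower is an
$h$-covering of $T$.
\end{proof}

\subsection{Duality and finiteness}

\begin{theorem}\label{duality}
If $X$ is proper, then
$H^i_\et(X,\Lambda)\cong\Hom(H_i^S(X,\Lambda),\Lambda)$. In particular,
$H_i^S(X,\Lambda)$ is finite, and it is zero for $i>\dim X$.
\end{theorem}

\begin{proof}
Take $K$ as in Proposition \ref{attach}. By Proposition \ref{rigid}a), the first
quadrant spectral sequence $H_sS(H_t(K))\Rightarrow H_{s+t}S(K)$ degenerates.
Since $K/\Lambda[X]$ is negligible, we get
$$H_i^S(X,\Lambda)\cong H_iS(K)\cong H_i(K(k)).$$
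By Proposition \ref{rigid}b), the map from the constant complex $K(k)$ to $K_h$
is a quasi-isomorphism. With \eqref{het} this gives
$$H^i_\et(X,\Lambda)\cong H^i_h(K)\cong H^i_h(K(k))
\cong\Hom(H_i(K(k)),\Lambda).$$
The last step holds because $K(k)$ is a complex of free $\Lambda$-modules,
$\Spec k$ has no higher cohomology, and $\Lambda$ is injective over itself. The
final statement follows from Lemma \ref{AS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts a) and c) are Propositions \ref{weights} and \ref{birational}. In b) there
is no homology in negative degrees by definition. We show by induction on $d$
that $H_i^S(X,\Lambda)$ is finite, and zero for $i>d$.

If $X$ is smooth, then each of its components has a dense open subset in common
with a smooth proper scheme, so Proposition \ref{birational} and Theorem
\ref{duality} apply. In general we can assume that $X$ is reduced. Let $X'$ be
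the disjoint union of resolutions of its irreducible components. Then $X'\to X$
is an isomorphism outside a closed subscheme $Z$ such that $Z$ and its preimage
$Z'$ have dimension less than $d$. The claim for $X$ follows from \eqref{blowup}.

Passing to the colimit over $r$, we see that $H_i^S(X,\Q_p/\Z_p)$ is a
$p$-primary torsion group which vanishes for $i>d$. Its $p$-torsion subgroup is a
quotient of the finite group $H_i^S(X,\Z/p)$, so it is of cofinite type.
\end{proof}

\noindent{\bf Example.} Let $U$ be a dense open subset of an abelian variety $A$
of $p$-rank $f$. The ring $H^*(A,\OO_A)$ is the exterior algebra on
$H^1(A,\OO_A)$, so the Frobenius invariants in degree $i$ have dimension
$\binom fi$ over $\F_p$. Hence $H_i^S(U,\Z/p)$ has dimension $\binom fi$. For
ordinary $A$, every degree allowed by Theorem \ref{main}b) occurs.

\end{document}
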